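\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ol}{\overline}
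\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title{The groups all of whose Cayley graphs have a quantum ergodic eigenbasis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the growing sequences of finite groups all of whose Cayley graphs admit a quantum ergodic eigenbasis, answering a question of Naor, Sah, Sawhney and Zhao. For groups with few real conjugacy classes, including all groups of odd order, the criterion is the absence of a simple kind of subgroup. We also refine their quantitative bound, prove that its exponent is optimal, and show that the property is not determined by the character table.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following criterion, whose notation is explained right after it.

\begin{theorem}\label{thm:main}
For finite groups $G_1,G_2,\ldots$ with $|G_n|\to\infty$, the following are equivalent:
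\[
\mathrm{(i)}\ \ \e(G_n)\to0,\qquad\quad \mathrm{(ii)}\ \ \e_2(G_n)\to 0,\qquad\quad \mathrm{(iii)}\ \ u_M(G_n)\to0\ \text{ for every } M\in\N.
\]
More precisely, there is a universal constant $C$ such that for every finite group $G$ and every $D\in\N$,
\begin{equation}\label{eq:upper}
\e(G)\le \e_2(G)\le C\big(D^{-1/2}+u_{(2D^4)!}(G)\big),
\end{equation}
and for every $M\in\N$ and $\eta>0$ there is $c=c(M,\eta)>0$ such that
\begin{equation}\label{eq:lower}
u_M(G)\ge\eta\ \text{ and }\ |G|\ge 1/c\quad\Longrightarrow\quad \e(G)\ge c.
\end{equation}
\end{theorem}

Averages and $L_p$ norms on a finite set refer to the uniform probability measure. A symmetric generating set $S\subset G$ defines a Cayley graph, with adjacency operator $Af(x)=\sum_{s\in S}f(sx)$. Following \cite{NSSZ23}, let $\e(G)$ be the infimum of those $\e>0$ for which every Cayley graph on $G$ has an orthonormal basis $\cB$ of complex-valued eigenfunctions that is \emph{$\e$-quantum ergodic}, meaning that
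\begin{equation}\label{eq:qe}
\forall f\colon G\to\C,\qquad \E_{\phi\in\cB}\Big|\E_{x\in G}\big[f(x)\big(|\phi(x)|^2-1\big)\big]\Big|\le\e\|f\|_\infty .
\end{equation}
We define $\e_2(G)$ in the same way, with $\|f\|_2$ in place of $\|f\|_\infty$. See \cite{AL15} for the origin of this notion.

The quantity $u_M(G)$ does not refer to any graph. Let $V$ be an irreducible orthogonal representation of $G$ over $\R$, of dimension $m$. Let $\mu(V)$ be its Plancherel mass, that is, the sum of $d_\rho^2/|G|$ over the distinct irreducible constituents $\rho$ of $V_\C=V\otimes\C$, where $d_\rho$ is the degree of $\rho$. Extend the scalar product $a\cdot v$ bilinearly to $V_\C$. For a unit vector $v\in V$ put
\[
\phi_{a,v}(x)=\sqrt m\,(xa)\cdot v\qquad\text{and}\qquad W_v=\{\phi_{a,v}:\ a\in V_\C\}\subset \C^G .
\]
We call $W_v$ a \emph{block of type $V$}.

\begin{definition}\label{def:balanced}
Let $N$ be a normal subgroup of $G$. A function $\phi\colon G\to\C$ is \emph{$N$-flat} if $|\phi|^2$ has average $1$ on each coset of $N$. We say that $V$ is \emph{$N$-balanced} if every block of type $V$ has an orthonormal basis of $N$-flat functions. Set
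\[
u_M(G)=\max_{N\trianglelefteq G,\ [G:N]\le M}\ \mu\big(\{V:\ \dim V\le M\text{ and $V$ is not $N$-balanced}\}\big).
\]
\end{definition}

For fixed $M$, being balanced is thus the solvability of a bounded system of quadratic equations in boundedly many unknowns. The proof of Lemma~\ref{lem:gap} shows that only finitely many such systems occur, up to a change of coordinates.

Naor, Sah, Sawhney and Zhao \cite[Theorem~1]{NSSZ23} proved that
\begin{equation}\label{eq:NSSZ}
\e_2(G)\le C\Big(\frac1{|G|}\sum_{\rho\in\widehat G}d_\rho\Big)^{1/2},
\end{equation}
where $\widehat G$ is the set of complex irreducible representations. Building on \cite{SSZ22}, they also found a group $H$ for which $\e(H\times\Z/p\Z)\not\to0$ as the prime $p$ grows. They then asked for a characterization of the sequences with $\e(G_n)\to0$, and for a way to compute $\e(G)$ up to universal factors \cite[Problem~4]{NSSZ23}. Theorem~\ref{thm:main} answers the first question.

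In related work, Magee, Thomas and Zhao \cite{MTZ23} equidistribute every member of an eigenbasis against a prescribed family of test functions when $G$ is quasirandom. Burq and Letrouit \cite{BL26} extend this to vertex-transitive graphs with large multiplicities. Like \eqref{eq:NSSZ}, these results give sufficient conditions by choosing random bases of large eigenspaces, an idea going back to Zelditch \cite{Zel92}. Real-valued eigenbases behave differently already for cyclic groups \cite{HLP26}, and we do not consider them.

For many groups the criterion can be made explicit. Say that $G$ has property $\mathsf P(r,M)$ if it has a subgroup $K$ with $[K:K']\ge |G|/M$ that has a complex irreducible representation of degree in $[r,M]$. Here $K'$ is the commutator subgroup. Let $k_\R(G)$ be the number of conjugacy classes of $G$ that are closed under inversion. It equals $1$ when $|G|$ is odd.

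\begin{theorem}\label{thm:explicit}
Suppose that $|G_n|\to\infty$.
\begin{enumerate}
\item[(a)] If for every $M$ only finitely many $G_n$ have property $\mathsf P(2,M)$, then $\e_2(G_n)\to0$.
\item[(b)] If $k_\R(G_n)=o(|G_n|)$, then $\e(G_n)\to0$ if and only if for every $M$ only finitely many $G_n$ have property $\mathsf P(3,M)$.
\end{enumerate}
\end{theorem}

For example, if $H$ is fixed, then $\e(H\times\Z/p\Z)\to0$ as $p\to\infty$ if and only if all irreducible representations of $H$ have degree at most $2$. So this holds for $H=S_3$ and fails for $H=A_4$. Part (a) applies to the nonabelian groups $(\Z/p\Z)\rtimes(\Z/3\Z)$, for which \eqref{eq:NSSZ} gives no decay.

Next we turn to the rate. By Cauchy--Schwarz, the following bound implies \eqref{eq:NSSZ}. The example shows that the exponent $1/2$ in \eqref{eq:NSSZ} cannot be increased, even for $\e(G)$.

\begin{theorem}\label{thm:rate}
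There are universal constants $C,c>0$ such that every finite group satisfies
\begin{equation}\label{eq:rate}
\e_2(G)\le\frac{C}{|G|}\sum_{\rho\in\widehat G:\ d_\rho\ge2}d_\rho^{3/2},
\end{equation}
while for every large prime $q$ the group $G=A_4\times\mathrm{Aff}(\F_q)$ has $\sum_{\rho}d_\rho=|G|/q$ and $\e(G)\ge c/\sqrt q$.
\end{theorem}

We do not obtain a formula for $\e(G)$ up to universal factors, so the second question of \cite{NSSZ23} remains open. Our last result shows that no such formula, and no version of Theorem~\ref{thm:main}, can be phrased in terms of the character table alone. Let $E_+$ and $E_-$ be the two extraspecial groups of order $32$, namely the central products $D_8\circ D_8$ and $Q_8\circ D_8$. They have the same character table.

\begin{theorem}\label{thm:table}
We have $\e(E_-\times(\Z/2\Z)^r)=0$ for all $r$, whereas $\liminf_{r\to\infty}\e(E_+\times(\Z/2\Z)^r)>0$.
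\end{theorem}

The group $E_-\times(\Z/2\Z)^r$ has property $\mathsf P(3,4)$. Hence the hypothesis on real classes in Theorem~\ref{thm:explicit}(b) cannot be dropped.

\section{Proof of Theorem~\ref{thm:main}}

We use standard character theory and group theory as in \cite{Isa76,Rob96}. From now on $V$ denotes a real irreducible representation, of dimension $m$. Its commutant $\F=\F_V$ is $\R$, $\C$ or $\HH$, and we write $k_V=\dim_\F V$. Each $\tau\in\mathrm{Gal}(\ol\Q/\Q)$ acts on characters and preserves Frobenius--Schur indicators. It therefore permutes the real irreducible representations, $V\mapsto\tau V$, preserving dimension and mass.

A symmetric operator on $V$ that commutes with $G$ is scalar. Hence $\E_x[(xv)(xv)^\T]=I/m$ for unit $v$, and $a\mapsto\phi_{a,v}$ is an isometry from $V_\C$ onto $W_v$. The block $W_v$ depends only on $\F v$. It lies in the $\lambda$-eigenspace of $A$ if and only if $X_Vv=\lambda v$, where
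\[
X_V=\sum_{s\in S}s|_V .
\]
The real eigenspaces of $A$ are invariant under right translations. Splitting them into irreducible subspaces shows that \emph{every eigenspace is an orthogonal sum of blocks}. In such a decomposition of $\C^G$, the blocks of type $V$ have total dimension $mk_V=\mu(V)|G|$.

Finally, let $P_N(B)=\E_{y\in N}[yBy^{-1}]$ be the orthogonal projection onto the commutant of $N$. Then
\begin{equation}\label{eq:average}
\E_{y\in N}|\phi_{a,v}(xy)|^2=m\,(x^{-1}v)\cdot B_a(x^{-1}v),\qquad\text{where } B_a=\re P_N(aa^*).
\end{equation}

\subsection{The upper bound}

The following lemma treats one block at a time. It uses the same concentration inequality as \cite{NSSZ23}, but takes a union bound over sign patterns instead of test functions.

\begin{lemma}\label{lem:random}
Every block of dimension $m$ has an orthonormal basis $\phi_1,\ldots,\phi_m$ such that, with $C$ universal,
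\[
\forall f\colon G\to\C,\qquad\sum_{j=1}^m\big|\E\big[f(|\phi_j|^2-1)\big]\big|\le C\sqrt m\,\|f\|_2 .
\]
\end{lemma}

\begin{proof}[Deduction of \eqref{eq:upper} from Lemma~\ref{lem:random}]
For $\sigma\in\widehat G$ let $p(\sigma)$ be the total mass of those $V$ with $\dim V\le D$ for which $\sigma$ occurs in $V_\C\otimes V_\C$. Then $\sum_\sigma d_\sigma p(\sigma)\le D^2$. Call $\sigma$ \emph{popular} if $p(\sigma)\ge D^{-2}$. The direct sum of the popular representations has degree $R\le D^4$. Let $N$ be its kernel. Popularity is Galois invariant, so the character of this sum is integer-valued. By Blichfeldt's theorem \cite{Bli04}, $[G:N]$ divides $\prod_t(R-t)$, where $t$ runs over the distinct values of the character other than $R$. Hence $[G:N]\le M:=(2D^4)!$.

Given a Cayley graph, split its eigenspaces into blocks. If the type of a block is $N$-balanced and has dimension at most $D$, choose an $N$-flat orthonormal basis of the block. In all other blocks use Lemma~\ref{lem:random}. The latter blocks contribute at most $C(D^{-1/2}+u_M(G))\|f\|_2$ to the left side of \eqref{eq:qe}.

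Now let $\phi$ be one of the chosen $N$-flat functions, of type $V$. Write $f=f_1+f_2$, where $f_1$ is obtained by averaging $f$ over the cosets of $N$. Flatness gives $\E[f(|\phi|^2-1)]=\E[f_2|\phi|^2]$. The function $|\phi|^2$ is a matrix coefficient of $V_\C\otimes V_\C$, and its $L_2$ norm is at most $\|\phi\|_\infty\le\sqrt D$. So $|\E[f_2|\phi|^2]|\le\sqrt D\,\|f_2^V\|_2$, where $f_2^V$ is the sum of the isotypic components $f_2^\sigma$ over the constituents $\sigma$ of $V_\C\otimes V_\C$. Since $f_2^\sigma=0$ for popular $\sigma$,
\[
\sum_{\dim V\le D}\mu(V)\|f_2^V\|_2^2=\sum_\sigma p(\sigma)\|f_2^\sigma\|_2^2\le D^{-2}\|f\|_2^2 .
\]
By Cauchy--Schwarz, the flat functions contribute at most $D^{-1/2}\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Take $\phi_j=\phi_{Ue_j,v}$, where $U$ is a Haar random unitary matrix, and put $w_x=x^{-1}v$. For $s\in\{\pm1\}^m$ let $D_s$ be the diagonal matrix with entries $s_j$, and let $D_s^0$ be its traceless part. Define
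\[
F_s(U)=\Big\|\sum_js_j(|\phi_j|^2-1)\Big\|_2=m\Big(\E_x\big|w_x^\T UD_s^0U^*w_x\big|^2\Big)^{1/2}.
\]
The second moment of a quadratic form on the complex unit sphere gives $\E_UF_s^2=m^2\|D_s^0\|_\HS^2/(m(m+1))\le m$. For any matrix $B$ we have $\E_x|w_x^\T Bw_x|^2\le\E_x|Bw_x|^2=\|B\|_\HS^2/m$. Hence $F_s$ is $2\sqrt m$-Lipschitz in the Hilbert--Schmidt metric.

An $L$-Lipschitz function on the unitary group of $\C^m$ exceeds its mean by $t$ with probability at most $e^{-cmt^2/L^2}$, with $c>0$ universal \cite{MM13}. So $\PP[F_s>C\sqrt m]<2^{-m}$ for a suitable $C$, and some $U$ has $F_s(U)\le C\sqrt m$ for all $s$. This proves the lemma for real $f$, and the complex case follows after doubling $C$.
\end{proof}

\subsection{The lower bound}

An unbalanced block is an obstruction only if it is a whole eigenspace, since otherwise it can be mixed with other blocks. The main point is to arrange this for a positive proportion of the blocks.

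\begin{proposition}\label{prop:realize}
For $M\in\N$ and $\eta,\delta\in(0,1)$ there is $c>0$ with the following property. Suppose that $|G|\ge1/c$. Let $\Omega$ be a set of at least $\eta|G|$ real irreducible representations with $\dim V\le M$ and $k_V\ge2$, and fix a unit vector $v_V$ in each $V\in\Omega$. Then there is a Cayley graph on $G$ such that at least $c|G|$ of the $V\in\Omega$ contain a unit vector $u$ with $|u-v_V|\le\delta$ for which $W_u$ is an entire eigenspace.
\end{proposition}

To apply it we need two lemmas. Define the \emph{defect} of a unit vector $v\in V$ by
\[
\Delta(v)=\min_{\cB}\sum_{\phi\in\cB}\max_{x\in G}\big|\E_{y\in N}|\phi(xy)|^2-1\big|,
\]
where $\cB$ runs over the orthonormal bases of $W_v$.

\begin{lemma}\label{lem:gap}
For each $M$ there is $\gamma\in(0,1)$ such that if $\dim V\le M$, $[G:N]\le M$ and $V$ is not $N$-balanced, then some unit $v\in V$ satisfies $\Delta(u)\ge\gamma$ for all unit $u$ with $|u-v|\le\gamma$.
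\end{lemma}

\begin{proof}
Since $\Delta$ is $2M^2$-Lipschitz, it suffices to show that $\max_v\Delta(v)$ has only finitely many possible values. By \eqref{eq:average}, $\Delta$ is determined by the commutant $\cC\subset\mathsf M_m(\R)$ of $N$ and the conjugation action $G/N\to\mathrm{Aut}(\cC)$. Here $\mathrm{Aut}(\cC)$ is the compact Lie group of automorphisms that commute with transposition.

By Wedderburn's theorem there are finitely many possible $\cC$ up to orthogonal conjugacy. A finite group has finitely many homomorphisms into a compact Lie group up to conjugation by the identity component, by local rigidity \cite{Wei64} and compactness. All derivations of $\cC$ are inner, so the identity component of $\mathrm{Aut}(\cC)$ consists of conjugations by orthogonal elements of $\cC$. Thus there are finitely many possibilities up to an orthogonal change of coordinates in $V$.
\end{proof}

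We will twice use the following consequence of \eqref{eq:average}.
\begin{itemize}
\item[($*$)] Suppose that $m\ge3$, that $N$ acts on $V$ by scalars $\pm1$, and that for some unit $v$ the matrices $(xv)(xv)^\T$, $x\in G$, span the symmetric matrices. Then $V$ is not $N$-balanced.
\end{itemize}
Indeed, flatness of $\phi_{a,v}$ would force $\re(aa^*)=I/m$, and the left side has rank at most $2$.

\begin{lemma}\label{lem:lines}
Let $[G:N]\le M$. If $t$ representations with $k_V=1$ are not $N$-balanced, then at least $t/M^2$ representations with $\dim V=k_V=3$ are not $N$-balanced.
\end{lemma}

\begin{proof}
Let $V$ be unbalanced with $k_V=1$. If $\F$ were $\R$ or $\C$, its block would be spanned by linear characters, which are flat. So $\F=\HH$, and the block consists of all matrix coefficients of an irreducible $\rho\colon G\to SU(2)$. If $\rho(G)$ were dicyclic, then $\rho$ would be monomial and the functions $\rho_{j1}\pm\rho_{j2}$ would form an orthonormal basis of modulus $1$. Hence the image of $U=\mathrm{Ad}\,\rho\colon G\to SO(3)$ is $A_4$, $S_4$ or $A_5$.

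If $U(N)$ is nontrivial, it contains a Klein four-group, so $\rho(N)$ is nonabelian and $N$ acts irreducibly on $V$. Then $B_a=I/m$ for all unit $a$, and $V$ is balanced. So $U$ factors through $G/N$, and at least $t/M$ of our representations share the same $U$. They are twists of one another by characters $\lambda\colon G\to\{\pm1\}$. These $\lambda$ have at least $t/M^2$ distinct restrictions to $N$, which gives as many inequivalent representations $U\otimes\lambda$.

In suitable coordinates $U(G)$ contains the cyclic shift and the diagonal sign changes of determinant $1$. So each $U\otimes\lambda$ satisfies the hypothesis of ($*$) with $v=(1,2,3)/\sqrt{14}$. Indeed, the sign changes separate the three off-diagonal entries, and the circulant matrix with first row $(1,4,9)$ is invertible.
\end{proof}

\begin{proof}[Deduction of \eqref{eq:lower} from Proposition~\ref{prop:realize}]
We may assume $M\ge3$. Let $N$ attain $u_M(G)$. Each $V$ with $\dim V\le M$ has mass at most $M^2/|G|$. So by Lemma~\ref{lem:lines} at least $\eta|G|/(2M^4)$ representations with $\dim V\le M$ and $k_V\ge2$ are not $N$-balanced. Apply Proposition~\ref{prop:realize} with $\delta=\gamma$ and the vectors from Lemma~\ref{lem:gap}. Any orthonormal eigenbasis $\cB$ of the resulting graph contains a basis of each of the $c|G|$ eigenspaces $W_u$. Therefore
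\[
\sum_{Y\in G/N}\E_{\phi\in\cB}\big|\E_{x\in Y}|\phi(x)|^2-1\big|\ge c\gamma .
\]
For some coset $Y$, the left side of \eqref{eq:qe} with $f=\mathbf 1_Y$ is then at least $c\gamma/M^2$.
\end{proof}

The equivalence in Theorem~\ref{thm:main} follows at once from \eqref{eq:upper} and \eqref{eq:lower}. It remains to prove Proposition~\ref{prop:realize}.

\subsection{Anti-concentration}

The first lemma removes representations of large degree.

\begin{lemma}\label{lem:quotient}
Let $N_0$ be the common kernel of a set of at least $\eta|G|$ real irreducible representations of dimension at most $M$. Then $|N_0|\le1/\eta$, and every complex irreducible representation of $G/N_0$ has degree at most $M^{3/\eta}$.
\end{lemma}

\begin{proof}
The first claim holds because $G/N_0$ has at least $\eta|G|$ irreducible representations. For the second we may assume $N_0=1$. Let $R=\bigoplus_\omega d_\omega\,\omega$, summed over the distinct complex constituents of the given representations. It is faithful, self-dual, contained in the regular representation, and of dimension at least $\eta|G|$.

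Join $\rho,\sigma\in\widehat G$ if $\sigma$ occurs in $\rho\otimes R$. This graph is connected, as $R$ is faithful. Since $\rho\otimes R$ embeds in $d_\rho$ copies of the regular representation, the neighbors of any $\rho$ satisfy $\sum d_\sigma^2\ge\dim R\ge\eta|G|$. The neighborhoods of every third vertex on a shortest path are disjoint, so the diameter is at most $3/\eta$. Each step multiplies the degree by at most $M$.
\end{proof}

The second is a Littlewood--Offord estimate for semialgebraic sets. Such estimates are studied in much greater generality in \cite{FKS,GK}. We need an easy nondegenerate case, with a tail factor.

\begin{lemma}\label{lem:LO}
Let $Z\subset\R^r$ be semialgebraic of dimension at most $r-2$. Let $(x_c)$ be at most $n$ vectors in $\R^r$ with $|x_c|\le K$ and $\sum_c\langle x_c,h\rangle^2\ge n|h|^2/K$ for all $h\in\R^r$. Let $X=\sum_c\xi_cx_c$, where the $\xi_c$ are independent signs with $|\E\xi_c|\le1/2$. If $n$ is large in terms of $K$, then
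\[
\forall t\ge0,\qquad\PP\big[X\in Z\text{ and }|X-\E X|\ge t\sqrt n\big]\le C(Z,K)\frac{e^{-t/2}}{n}.
\]
\end{lemma}

\begin{proof}
Implied constants depend on $Z$ and $K$. Assume only that $|\E\xi_c|\le3/4$. Then $|\E e^{\mathsf i\langle\theta,X\rangle}|\le e^{-c'n|\theta|^2}$ for $|\theta|\le1/K$, with $c'=c'(K)>0$. Esseen's inequality \cite{Ess66} bounds the probability of a unit ball by a constant times the integral of this function over $|\theta|\le1/K$. Thus $\PP[|X-y|\le1]\lesssim n^{-r/2}$ for every $y$.

Now tilt the given law by $e^{\langle\theta,X-\E X\rangle}$, where $\theta$ has length $n^{-1/2}$ and points along $y-\E X$. The normalizing constant is $O(1)$ by Hoeffding's lemma. The signs remain independent and their means change by $O(n^{-1/2})$. Applying the previous bound to the tilted law gives
\[
\PP[|X-y|\le1]\lesssim n^{-r/2}e^{-|y-\E X|/\sqrt n}.
\]
The intersection of $Z$ with any ball of radius $R\ge1$ can be covered by $O(R^{r-2})$ unit balls \cite[Chapter~5]{YC04}. Hence the part of $Z$ at distance between $j\sqrt n$ and $(j+1)\sqrt n$ from $\E X$ has probability $O((j+1)^{r-2}e^{-j}/n)$. Sum over $j\ge\lfloor t\rfloor$.
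\end{proof}

We will take a random Cayley graph. By Galois conjugation, a coincidence between eigenvalues of two representations usually forces a second one, and so has probability $O(1/|G|)$. (Galois theory is also used to separate eigenvalues in the example of \cite{NSSZ23}.) This alone is not enough for a union bound, so we work in the tail of the spectrum, where eigenvalues are sparse.

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $N_0$ be the common kernel of $\Omega$. The preimage of a symmetric generating subset of $G/N_0$ generates $G$. Its adjacency operator is $|N_0|$ times the old one on functions constant on cosets of $N_0$, and vanishes on their orthogonal complement. So eigenspaces with nonzero eigenvalue lift to eigenspaces. Deleting the identity from a generating set does not change the eigenspaces. By Lemma~\ref{lem:quotient}, we may therefore assume that all irreducible representations of $G$ have bounded dimension, provided the eigenvalues we produce are nonzero. Put $n=|G|$. Implied constants depend only on $M,\eta,\delta$.

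\smallskip\noindent\emph{Step 1: the random model.}
Partition $G$ into the classes $c=\{g,g^{-1}\}$. Given signs $(\xi_c)$, let $S$ be the union of the classes with $\xi_c=1$. Let $\PP$ be the uniform law on the signs. If $V$ is nontrivial, then
\[
X_V=\frac12\sum_c\xi_cX_{c,V},\qquad\text{where }X_{c,V}=\sum_{g\in c}g|_V .
\]
These operators lie in the space $\cH_V$ of symmetric operators that commute with $\F_V$, that is, the Hermitian $k_V\times k_V$ matrices over $\F_V$. Schur orthogonality over $\R$ says that
\begin{equation}\label{eq:schur}
\forall H\in\cH_V,\qquad\E_{g\in G}\big[\Tr(Hg|_V)\,g|_U\big]=\begin{cases}H/k_V&\text{if }U=V,\\0&\text{if }U\ne V.\end{cases}
\end{equation}
Consequently, for distinct $V_1,\ldots,V_\ell$ and $H_i\in\cH_{V_i}$,
\begin{equation}\label{eq:cov}
\sum_c\Big(\sum_i\Tr(H_iX_{c,V_i})\Big)^2\ge\sum_{g\in G}\Big(\sum_i\Tr(H_ig|_{V_i})\Big)^2=n\sum_i\frac{\|H_i\|_\HS^2}{k_{V_i}} .
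\end{equation}
So Lemma~\ref{lem:LO} applies to $(X_{V_1},\ldots,X_{V_\ell})$ whenever the $V_i$ are distinct and nontrivial and $\ell\le4$.

Fix $V\in\Omega$. Call $V$ \emph{good} for $S$ if $X_V$ has a nonzero eigenvalue whose eigenspace is $\F u$ for a unit vector $u$ with $|u-v_V|\le\delta$, and which is not an eigenvalue of $X_U$ for any nontrivial $U\ne V$. We will show that $\PP[V\text{ is good}]\gtrsim1$.

\smallskip\noindent\emph{Step 2: a biased law.}
For unit $v$ let $\Pi_v\in\cH_V$ be the orthogonal projection onto $\F v$, and put $q_c(v)=v\cdot X_{c,V}v$. Then $\Tr(\Pi_vX_{c,V})=q_c(v)\dim_\R\F$. Since $k_V\ge2$, there is a unit $w\perp\F v_V$. Let $v(t)=v_V\cos t+w\sin t$. Applying \eqref{eq:cov} to $H=\Pi_{v(\delta/2)}-\Pi_{v(0)}$ gives a class $c_0$ with $|q_{c_0}(v(\delta/2))-q_{c_0}(v(0))|\gtrsim1$. By continuity there is a unit $v$ with
\[
|v-v_V|\le\delta/2\qquad\text{and}\qquad\kappa:=\operatorname{dist}(q_{c_0}(v),\Z)\gtrsim1 .
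\]

Let $L$ be a large constant to be chosen, and let $n$ be large in terms of $L$. Implied constants do not depend on $L$. Let $\PP'$ be the law under which the signs are independent with
\[
\E'\xi_c=\frac{2Lk_V}{\sqrt n}\Tr(\Pi_vg|_V)\qquad(g\in c).
\]
By \eqref{eq:schur}, $\E'X_V=L\sqrt n\,\Pi_v$, and $\E'X_U=0$ for every nontrivial $U\ne V$.

Define $\beta$ by $2\sqrt\beta=\min\{\delta/2,\kappa/8\}$. Let $\cN$ be the event that $\|X_V-L\sqrt n\,\Pi_v\|\le\beta L\sqrt n$ in operator norm. Chebyshev's inequality gives $\PP'[\cN]\ge1-O(L^{-2})$. On $\cN$, the top eigenvalue $\lambda$ of $X_V$ exceeds $L\sqrt n/2$, and exactly $\dim_\R\F$ eigenvalues do so. The $\lambda$-eigenspace is invariant under $\F$, so it equals $\F u$ for a unit vector $u$. Moreover $|\Pi_vu|^2\ge1-2\beta$, so after multiplying $u$ by a unit of $\F$ we have $|u-v|\le2\sqrt\beta$. In particular,
\begin{equation}\label{eq:close}
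|u-v_V|\le\delta\qquad\text{and}\qquad|q_{c_0}(u)-q_{c_0}(v)|\le\kappa/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: $\lambda$ is often irrational.}
This step is in the spirit of D\"orge's proof of Hilbert's irreducibility theorem \cite{Dor27}. Suppose that two sign patterns in $\cN$ differ only at $c_0$, with top eigenpairs $(\lambda,u)$ when $\xi_{c_0}=-1$ and $(\lambda',u')$ when $\xi_{c_0}=1$. The two operators differ by $X_{c_0,V}$, so the variational principle gives $q_{c_0}(u)\le\lambda'-\lambda\le q_{c_0}(u')$. By \eqref{eq:close}, $\lambda'-\lambda\notin\Z$. Thus at most one pattern in each such pair lies in $\cN$ and has $\lambda\in\Z$. Since $\lambda$ is an algebraic integer, being an eigenvalue of an integer matrix,
\[
\PP'[\cN\text{ and }\lambda\in\Q]\le\tfrac12+O(L/\sqrt n).
\]

\smallskip\noindent\emph{Step 4: collisions.}
For nontrivial $U\ne V$, let $\cC_U$ be the event that $\cN$ holds, $\lambda\notin\Q$, and $\lambda$ is an eigenvalue of $X_U$. On $\cC_U$ we have $\|X_U-\E'X_U\|\ge L\sqrt n/2$, so $\PP'[\cC_U]\lesssim L^{-2}$ by Chebyshev's inequality. We claim that for all but at most two $U$,
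\begin{equation}\label{eq:collision}
\PP'[\cC_U]\lesssim e^{-L/4}/n .
\end{equation}
The traces of powers of $X_U$ are sums of character values, so $\tau$ maps the spectrum of $X_U$ to that of $X_{\tau U}$. Call a representation \emph{rational} if every $\tau$ fixes it. There are three cases.
\begin{enumerate}
\item $V$ is not rational. Fix $\tau$ with $\tau V\ne V$, and exclude $U\in\{\tau V,\tau^{-1}V\}$. On $\cC_U$, the operator $X_V$ shares an eigenvalue with $X_U$, and $X_{\tau V}$ shares one with $X_{\tau U}$. For given $X_U$ and $X_{\tau U}$, these are conditions of positive codimension on the two separate variables $X_V$ and $X_{\tau V}$.
\item $V$ is rational and $U$ is not. Choose $\tau$ with $\tau U\ne U$. Then $V,U,\tau U$ are distinct, and on $\cC_U$ both $X_U$ and $X_{\tau U}$ share an eigenvalue with $X_V$. For given $X_V$, these are again two separate conditions of positive codimension.
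\item Both are rational. On $\cC_U$ the number $\lambda$ has a conjugate other than itself, so $X_V$ and $X_U$ share two distinct eigenvalues. By the spectral theorem, prescribing two distinct eigenvalues is a condition of codimension at least $2$ in $\cH_V$.
\end{enumerate}
In each case the operators involved lie in a semialgebraic set of codimension at least $2$. This set belongs to a finite list, since it depends only on the division algebras and dimensions involved. Lemma~\ref{lem:LO} with $t=L/2$ proves \eqref{eq:collision}.

\smallskip\noindent\emph{Step 5: conclusion.}
There are at most $n$ choices of $U$. So we can fix $L=O(1)$ such that, for large $n$,
\[
\PP'[V\text{ is good}]\ge\tfrac12-O\big(L^{-2}+e^{-L/4}+L/\sqrt n\big)\ge\tfrac13 .
\]
The second moment of the density of $\PP'$ with respect to $\PP$ is $\prod_c(1+(\E'\xi_c)^2)=e^{O(L^2)}$. By Cauchy--Schwarz, $\PP[V\text{ is good}]\gtrsim1$. Thus the expected number of good $V\in\Omega$ is $\gtrsim n$.

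There are at most $n^{\log_2n}$ subgroups, and a proper one contains $S$ with probability at most $2^{-n/4}$. Hence some generating $S$ has $\gtrsim n$ good representations. For such $S$ the graph is connected, so the eigenvalue $|S|$ of the trivial representation is simple. For each good $V$, the only block in the corresponding eigenspace is therefore $W_u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}

We need three lemmas. The first supplies balanced representations.

\begin{lemma}\label{lem:balanced}
Let $\rho$ be an irreducible constituent of $V_\C$, and suppose that $\rho|_N=e(\chi_1+\cdots+\chi_t)$ with distinct linear characters $\chi_j$. Then $V$ is $N$-balanced if $e=1$, and also if $e=2$ and $\ol{\chi_1}\notin\{\chi_1,\ldots,\chi_t\}$.
\end{lemma}

\begin{proof}
Either $V_\C=\rho$, or $V_\C$ is the orthogonal sum of a copy of $\rho$ and its complex conjugate. We find a set $\Lambda$ of orthonormal eigenvectors of $N$ with pairwise distinct characters, such that $\Lambda$ is a basis of $V_\C$ or $\Lambda\cup\ol\Lambda$ is an orthonormal basis of $V_\C$. If $e=1$, take an orthonormal eigenbasis of $\rho$. If $e=2$, let $b_j,b_j'$ be an orthonormal basis of the $\chi_j$-eigenspace of $\rho$ and take $\Lambda=\{b_j,\ol{b_j'}\}_{j=1}^t$. The $\chi_j$ form one $G$-orbit, so the $2t$ characters $\chi_j,\ol{\chi_j}$ are distinct.

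Apply the unitary discrete Fourier transform to $\Lambda$. Each resulting vector $a$ has $P_N(aa^*)=\Pi/|\Lambda|$, where $\Pi$ is the projection onto the span of $\Lambda$. Hence $B_a=B_{\ol a}=I/m$. By \eqref{eq:average}, these vectors, together with their conjugates if $\Lambda$ is not a basis, give an $N$-flat orthonormal basis of every block.
\end{proof}

\begin{lemma}\label{lem:real}
If $N\trianglelefteq G$, then at most $[G:N]^2k_\R(G)$ linear characters $\chi$ of $N$ are $G$-conjugate to $\ol\chi$.
\end{lemma}

\begin{proof}
Fix $g\in G$. The characters with $\chi(g^{-1}yg\,y)=1$ for all $y\in N$ form a group, of order $t$ say. Their common kernel $B$ has order $|N|/t$, and $(gy)^2\in g^2B$ for all $y\in N$. So $x^2=z^2$ has at least $|N|^2/|B|=t|N|$ solutions in $G$. By the Frobenius--Schur formula it has exactly $k_\R(G)|G|$ solutions. Thus $t\le[G:N]k_\R(G)$. Sum over $g$ modulo $N$.
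\end{proof}

Call a unit vector $b$ \emph{spanning} for a unitary representation $\theta$ of degree $d$ if the matrices $\theta(g)bb^*\theta(g)^*$ span $\mathsf M_d(\C)$. Then a Hermitian form is determined by its values on the orbit of $b$. Such vectors are studied in phase retrieval (see \cite{Che25}). We include a proof of what we need.

\begin{lemma}\label{lem:spanning}
An irreducible representation whose restriction to some subgroup is a sum of distinct linear characters has a spanning vector. If a finite group $H$ has an irreducible representation of degree at least $3$, then some subgroup of $H$ has an irreducible representation of degree at least $3$ with a spanning vector.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_d$ be an eigenbasis for the subgroup. The span of the conjugates of $e_1(e_1+\cdots+e_d)^*$ contains every $e_1e_j^*$, because the subgroup acts on these by distinct characters. By irreducibility this span is all of $\mathsf M_d(\C)$. So some maximal minor of the family $\{\theta(g)bz^*\theta(g)^*\}_g$ is a nonzero polynomial in $(b,\ol z)$. Such a polynomial does not vanish identically on $z=b$. This proves the first claim.

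For the second, replace $H$ by a subquotient of minimal order having an irreducible $\theta$ of degree at least $3$. Then $\theta$ is faithful. It suffices to find an abelian subgroup on which $\theta$ is multiplicity-free. By Clifford theory, any abelian normal subgroup with cyclic quotient will do.

Suppose that $H$ has no normal $2$-complement. By Frobenius's theorem, an element $g$ of odd order normalizes but does not centralize a $2$-subgroup $P$. Then $g$ acts nontrivially on the Frattini quotient $P/\Phi(P)$. So $P\langle g\rangle/\Phi(P)$ is nonabelian and has an abelian normal subgroup with cyclic quotient of odd order. Its degrees are odd by It\^o's theorem, so it equals $H$ by minimality, and we are done.

Now let $O$ be a normal $2$-complement. If $O$ is nonabelian, minimality makes $H$ a minimal nonabelian group of odd order. Such a group is solvable, so it has an abelian normal subgroup of prime index.

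If $O$ is abelian, then $d_\theta$ is a power of $2$ by It\^o's theorem. A subgroup of index $2$ has all degrees at most $2$, so $d_\theta=4$. Let $B\supseteq O$ be a maximal abelian normal subgroup. It is self-centralizing because $H/O$ is nilpotent. If $\theta|_B$ had at most two distinct characters, a subgroup of index at most $2$ would fix them all and so centralize $B$. This would give $[H:B]\le2$, contradicting $d_\theta=4$. Hence $\theta|_B$ has four distinct characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We pass to subsequences freely and write $G$ for $G_n$. Implied constants do not depend on $n$.

Suppose first that $\e_2(G_n)\not\to0$. By Theorem~\ref{thm:main} there are $N\trianglelefteq G$ of bounded index and a set $\Omega$ of $\gtrsim|G|$ representations of bounded dimension that are not $N$-balanced. Let $N_0$ be their common kernel. A group whose irreducible degrees are at most $d$ has an abelian subgroup of index at most $(d!)^2$ \cite[Chapter~12]{Isa76}. So by Lemma~\ref{lem:quotient}, $G/N_0$ has an abelian normal subgroup of bounded index. Shrinking $N$ keeps representations unbalanced, so we may assume that $N'\subset N_0$.

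Each $V\in\Omega$ now has a constituent with $\rho|_N=e(\chi_1+\cdots+\chi_t)$ and $\chi_j$ linear. Each linear character of $N$ occurs in at most $[G:N]$ irreducible representations of $G$. By Lemma~\ref{lem:balanced} we have $e\ge2$. If $k_\R(G)=o(|G|)$, then Lemmas~\ref{lem:balanced} and~\ref{lem:real} give $e\ge3$ after discarding $o(|G|)$ members of $\Omega$.

Only boundedly many subgroups contain $N$, so one subgroup $K$ is the stabilizer of $\chi_1$ for $\gtrsim|G|$ members of $\Omega$. By Clifford theory $K$ acts irreducibly on the $\chi_1$-eigenspace, which has dimension $e$. The linear characters of $N$ fixed by $K$ are those of $N/[N,K]$, so $|[N,K]|=O(1)$. The center of $K/[N,K]$ has bounded index, so this group has a bounded commutator subgroup by Schur's theorem. Thus $|K'|=O(1)$ and $[K:K']\gtrsim|G|$. So $G$ has property $\mathsf P(2,O(1))$, and it has $\mathsf P(3,O(1))$ if $k_\R(G)=o(|G|)$. This proves (a) and the ``if'' part of (b).

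Conversely, assume that $k_\R(G)=o(|G|)$ and that $K$ and its representation $\pi$ witness $\mathsf P(3,M)$. Then $[G:K]\le M$ and $|K'|\le M$. Let $Z\le K$ consist of the elements that $\pi$ maps to scalars. At most $M^2$ elements of $K$ suffice to span the matrix algebra of $\pi$, and each has at most $M$ conjugates in $K$. Their centralizers intersect inside $Z$, so $[K:Z]=O(1)$.

Apply Lemma~\ref{lem:spanning} to $\pi(K)$. The resulting representation extends to the product of its domain with the central subgroup $\pi(Z)$, which acts by scalars. Pulling back, we get a group $Z\le L\le K$ and an irreducible representation $\theta$ of $L$, of degree at least $3$, with a spanning vector $b$, in which $Z$ acts by scalars. In particular $d_\theta=O(1)$. Let $N$ be the normal core of $Z$ in $G$. It has bounded index.

The group $L$ has $\gtrsim|G|$ linear characters $\lambda$. In $\theta\otimes\lambda$ the group $N$ acts by a linear character $\chi$, and each $\chi$ arises from $O(1)$ choices of $\lambda$. By Lemma~\ref{lem:real}, $\gtrsim|G|$ of these $\chi$ are not real. For such $\chi$, the real space $U$ underlying $\theta\otimes\lambda$ is irreducible. It embeds isometrically and $L$-equivariantly in a real irreducible representation $V$ of $G$ of bounded dimension, and $\gtrsim|G|$ distinct $V$ arise this way.

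For $a\in V_\C$ and $w\in U$ write $a\cdot w=\alpha(w)+\ol{\beta(w)}$, with $\alpha$ and $\beta$ complex linear on $U$. Since $\chi^2\ne1$,
\begin{equation}\label{eq:ranktwo}
\forall x\in L,\qquad\E_{y\in N}|\phi_{a,b}(xy)|^2=m\big(|\alpha(x^{-1}b)|^2+|\beta(x^{-1}b)|^2\big).
\end{equation}
If $\phi_{a,b}$ were $N$-flat, then since $b$ is spanning, the form $m(|\alpha|^2+|\beta|^2)$ would equal $|\cdot|^2$ on $U$. This is impossible, as it has rank at most $2<d_\theta$. So these $V$ are not $N$-balanced, and $\e(G)\gtrsim1$ by \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}

Split the eigenspaces of a Cayley graph into blocks. If the constituents of $V_\C$ are linear characters, use these characters as a basis of the block. They contribute nothing to \eqref{eq:qe}. In all other blocks use Lemma~\ref{lem:random}. The blocks of type $V$ then contribute at most $C\mu(V)\|f\|_2/\sqrt{\dim V}$. Summing over $V$ gives \eqref{eq:rate}.

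Now let $G=A_4\times\mathrm{Aff}(\F_q)$. The degrees of $A_4$ are $1,1,1,3$. The affine group has $q-1$ linear characters and one of degree $q-1$. So $\sum_\rho d_\rho=12(q-1)=|G|/q$.

Let $N\cong\Z/q\Z$ be the translation subgroup and put $K=A_4\times N$, which has index $D=q-1$. The representation $\theta$ of $A_4$ of degree $3$ is multiplicity-free on the Klein four-group, so it has a spanning vector $b$. The real spaces underlying $\theta\otimes\chi$, for $\chi\in\widehat N\smallsetminus\{1\}$, give $(q-1)/2$ irreducible representations of $K$ with $k_V=3$.

Every Hermitian form of rank at most $2$ on $\C^3$ is at operator distance at least $1$ from the identity. Since $b$ is spanning, the computation \eqref{eq:ranktwo} yields universal constants $\gamma,\delta>0$ such that in each of these representations
\begin{equation}\label{eq:robust}
|u-b|\le\delta\ \text{ and }\ \psi\in W_u\quad\Longrightarrow\quad\max_{Y\in K/N}\big|\E_{y\in Y}|\psi(y)|^2-1\big|\ge\gamma .
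\end{equation}
No normalization of $\psi$ is assumed here. Proposition~\ref{prop:realize} gives a generating set $S\subset K\smallsetminus\{1\}$ for which $\gtrsim q$ such blocks $W_u$ are entire eigenspaces, where implied constants are now universal.

The graph that $S$ defines on $G$ consists of $D$ disjoint copies of this graph, one on each coset $Kg_j$. Its complement is a connected Cayley graph on $G$. Complementation acts as $\lambda\mapsto-1-\lambda$ on the spectrum orthogonal to the constants, and the constants span an eigenspace of the complement. So for each of our blocks, the space
\[
\{\phi\colon G\to\C:\ \phi(\,\cdot\,g_j)\in W_u\text{ for all }j\}
\]
is an eigenspace of the complement, of dimension $6D$. A proportion $\gtrsim1$ of any orthonormal eigenbasis lies in these spaces.

Let $f$ take independent random values $\pm1$ on the $12D$ sets $Yg_j$, where $Y\in K/N$. For each such basis function $\phi$, Khintchine's inequality and \eqref{eq:robust} give
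\[
\E_f\big|\E\big[f(|\phi|^2-1)\big]\big|\gtrsim\frac1D\Big(\sum_{j,Y}\big|\E_{x\in Yg_j}|\phi(x)|^2-1\big|^2\Big)^{1/2}\ge\frac{\gamma}{\sqrt D}.
\]
Averaging over $\phi$ and then fixing $f$ shows that $\e(G)\gtrsim q^{-1/2}$.\qed

\section{Proof of Theorem~\ref{thm:table}}

The group $E_+$ acts on $V=\R^2\otimes\R^2$. Up to sign it has ten symmetric elements $P$. They form an orthogonal basis of the symmetric matrices, and conjugation acts on them by distinct characters. So any unit $v$ with $v\cdot Pv\ne0$ for all ten $P$ satisfies the hypothesis of ($*$). With $N=(\Z/2\Z)^r$, none of the $2^r$ twists of $V$ by characters of $N$ is $N$-balanced. Their total mass is $1/2$, and \eqref{eq:lower} applies.

The group $E_-$ acts on $V=\HH^2$, with $Q_8$ acting by left multiplication and $D_8$ by signed permutations of the two coordinates. Its other real irreducible representations are one-dimensional. Twisting by a character of $(\Z/2\Z)^r$ multiplies a block by a function of modulus $1$. It therefore suffices to show that for every unit $v=(v_1,v_2)\in\HH^2$ the block $W_v$ has an orthonormal basis of functions of modulus $1$.

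Let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\HH$. The group $E_-$ is generated by five anticommuting symmetric involutions $\gamma_1,\ldots,\gamma_5$, which map $(v_1,v_2)$ to $(v_1,-v_2)$, to $(v_2,v_1)$, and to $(e_kv_2,-e_kv_1)$ for $k=1,2,3$. The numbers $t_i=v\cdot\gamma_iv$ are
\[
t_1=|v_1|^2-|v_2|^2,\qquad t_2=2\re(v_1\ol{v_2}),\qquad z:=(t_3,t_4,t_5)=2\operatorname{Im}(v_1\ol{v_2}).
\]
The desired property is closed in $v$, so we may assume that all $t_i\ne0$. It is also invariant under the orthogonal maps $(\gamma_1+\gamma_j)/\sqrt2$. These normalize $E_-$, exchange $t_1$ with $t_j$, and negate the other $t_i$. So we may assume that $|t_1|$ is the largest of the $|t_i|$. Put $s=t_1^2+t_2^2$ and $a_k=1+s/z_k^2\ge2$.

For $p\in\HH$ let $R(p)$ be the map $x\mapsto px\ol p$ on $\operatorname{Im}\HH=\R^3$, and put $B=R(v_1)+R(v_2)$. If $p$ has real part $p_0$ and imaginary part $\vec p$, then $R(p)+R(\ol p)=2(p_0^2-|\vec p\,|^2)I+4\vec p\,\vec p^{\,\T}$. Taking $p=v_1\ol{v_2}$ gives
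\[
BB^\T=(|v_1|^4+|v_2|^4)I+R(v_1\ol{v_2})+R(v_2\ol{v_1})=sI+zz^\T .
\]
By Brouwer's theorem on the cube $[1,\max_ka_k]^3$, the system
\[
r_3=a_1-1/r_2,\qquad r_1=a_2-1/r_3,\qquad r_2=a_3-1/r_1
\]
has a positive solution. The matrix
\[
Y=\begin{pmatrix}0&z_1/\sqrt{r_2}&z_1\sqrt{r_3}\\ z_2\sqrt{r_1}&0&z_2/\sqrt{r_3}\\ z_3/\sqrt{r_1}&z_3\sqrt{r_2}&0\end{pmatrix}
\]
then satisfies $YY^\T=sI+zz^\T=BB^\T$. Hence $\pm Y=BR(p)$ for some unit quaternion $p$. In other words, $R(v_1p)+R(v_2p)$ has zero diagonal.

Put $s_k=\re(v_1pe_k)^2+\re(v_2pe_k)^2$ for $0\le k\le3$, so that $\sum_ks_k=1$. The diagonal entries of $R(v_1p)+R(v_2p)$ are $2(s_0+s_k)-1$ for $k=1,2,3$. Therefore every $s_k$ equals $1/4$. Consider the eight functionals
\[
\ell_{k,\pm}(w_1,w_2)=2\re(w_1pe_k)\pm2\mathsf i\re(w_2pe_k).
\]
The functions $x\mapsto\ell_{k,\pm}(x^{-1}v)$ form an orthonormal basis of $W_v$. The modulus $|\ell_{k,\pm}|$ is invariant under $D_8$. For $g\in Q_8$ we have $\re(gv_ipe_k)=\re(v_ipe_kg)$, so $|\ell_{k,\pm}(gv)|^2=4s_j=1$, where $e_kg=\pm e_j$. Thus all eight functions have modulus $1$.\qed

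\end{document}
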